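\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Cn}{\mathscr{C}_n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}

\begin{document}

\title{An elementary proof of the discrete logarithmic Sobolev inequality in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a Banach space of finite cotype and let $p\in[1,\infty)$. A theorem of Cordero-Erausquin and Eskenazis bounds the $L_p(\log L)^{p/2}$ norm of a mean-zero function $f:\{-1,1\}^n\to E$ by the $L_p$ norm of its Rademacher gradient, with a constant independent of $n$. Their proof quotes a one-sided logarithmic Sobolev inequality of Talagrand and the Poincar\'e inequality of Ivanisvili, van Handel and Volberg. We give a short proof which assumes neither. Its main step is a stopping argument for the conditional biases of a measure on the cube. No isoperimetric theorem, hypercontractive estimate or scalar logarithmic Sobolev inequality is used.
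\end{abstract}
\maketitle

\section{Introduction}

Let $\sigma_n$ be the uniform probability measure on $\Cn=\{-1,1\}^n$. The symbol $\E$ stands for integration against $\sigma_n$, and other expectations carry a subscript. Fix $p\in[1,\infty)$ and put $\psi(t)=t^p\log^{p/2}(e+t^p)$. For a function $f$ from $\Cn$ to a Banach space $(E,\|\cdot\|_E)$, the associated Orlicz norm is
\[
\|f\|_{L_p(\log L)^{p/2}(E)}=\inf\big\{\gamma>0:\ \E\,\psi\big(\|f\|_E/\gamma\big)\leq1\big\}.
\]
Writing $x^{(i)}$ for the point $x$ with its $i$-th sign reversed, we set
\[
\partial_if(x)=\frac{f(x)-f(x^{(i)})}{2}
\qquad\text{and}\qquad
\G f(x)=\E_\delta\Big\|\sum_{i=1}^n\delta_i\partial_if(x)\Big\|_E .
\]
Here and below, $\delta=(\delta_i)$ and $\varepsilon=(\varepsilon_j)$ are independent sequences of independent uniform signs. The space $E$ has cotype $q\in[2,\infty)$ with constant $C$ if all finite sequences $(z_j)$ in $E$ satisfy
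\begin{equation}\label{eq:cotype}
\Big(\sum_j\|z_j\|_E^q\Big)^{1/q}\leq C\,\E_\varepsilon\Big\|\sum_j\varepsilon_jz_j\Big\|_E,
\end{equation}
and it has finite cotype if this holds for some $q$ and $C$. (By Kahane's inequality \cite[Theorem~4.7]{LT91}, any $L_r$ average with $1\leq r<\infty$ on the right defines the same notion.)

For scalar functions, Talagrand \cite{Tal93} proved that the $L_p$ norm of the gradient controls the $L_p(\log L)^{p/2}$ norm of $f-\E f$, uniformly in $n$. For targets of finite cotype, Ivanisvili, van Handel and Volberg \cite{IVV20} obtained such control of the $L_p$ norm of $f-\E f$, and showed that it fails for all other targets. The following common extension is the main result of \cite{CE23}.

\begin{theorem}[Cordero-Erausquin--Eskenazis]\label{thm:main}
For each Banach space $E$ of finite cotype and each $p\in[1,\infty)$ there is $\mathsf K_p(E)<\infty$ such that, for all $n\in\mathbb N$ and all $f:\Cn\to E$,
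\begin{equation}\label{eq:main}
\|f-\E f\|_{L_p(\log L)^{p/2}(E)}\leq\mathsf K_p(E)
\bigg(\int_{\Cn}\Big\|\sum_{i=1}^n\delta_i\partial_if\Big\|_{L_p(E)}^p\diff\sigma_n(\delta)\bigg)^{1/p}.
\end{equation}
\end{theorem}

This note proves Theorem~\ref{thm:main} from first principles, for all $p\geq1$ at once. The whole argument is in Section~\ref{sec:proof}. Besides \eqref{eq:cotype}, it uses the Hahn--Banach theorem, the inequalities of Markov and H\"older, and Khintchine's inequality
\begin{equation}\label{eq:khintchine}
\forall\ a\in\R^n,\qquad\Big(\sum_{i=1}^na_i^2\Big)^{1/2}\leq2\,\E_\delta\Big|\sum_{i=1}^n\delta_ia_i\Big|.
\end{equation}
The latter holds because $Y=\sum_i\delta_ia_i$ satisfies $\|Y\|_2^6\leq\|Y\|_1^2\|Y\|_4^4$ and $\|Y\|_4^4\leq3\|Y\|_2^4$.

\section{Preliminary discussion}

\subsection{Earlier approaches}
In Gauss space, inequalities of this kind were derived from isoperimetry by Ledoux \cite{Led88}. On the cube, Talagrand \cite{Tal93} worked with the one-sided gradient
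\[
\M g(x)=\Big(\sum_{i=1}^n\big(\partial_ig(x)\big)_+^2\Big)^{1/2}
\]
of a real function $g$, where $a_+=\max\{a,0\}$. He proved an isoperimetric inequality by induction on $n$, and deduced from it a bound for the Orlicz norm in terms of $\|\M g\|_{L_p}$ \cite[Proposition~5.1]{Tal93}. The isoperimetric step has since been approached through two-point inequalities \cite{Bob97,BG99}, through stochastic calculus \cite{EG22}, and, in a particularly short way, through random restrictions and hypercontractivity \cite{EKLM25}.

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one \cite{CE23}. It applies Talagrand's proposition to the part of $\|f\|_E$ above a median. It then bounds $\M\|f\|_E$ pointwise, by smoothing the norm and differentiating the multilinear extension of $f$. Finally, it bounds the median by the $L_1$ Poincar\'e inequality of \cite{IVV20}, which rests on a formula for the gradient of the heat kernel and on the Maurey--Pisier contraction principle.

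\subsection{About the proof}
We keep the idea of \cite{CE23} of combining a one-sided estimate for $\|f\|_E$ with an $L_1$ Poincar\'e inequality. The main simplification is in how the logarithm is gained. Suppose that a probability density $g$ lives on a set of measure $\frac14e^{-\lambda}$, and reveal the coordinates of a sample from $g$ one by one. With probability at least $\frac12$, the squares of their conditional biases add up to more than $\lambda$. If we stop when the sum reaches $\lambda$, the biases form a vector field of length at most $\sqrt\lambda$ at \emph{every} point, whose pairing with the gradient of $g$ is at least $\lambda/2$. Hence $\E\,\M g$ is at least of order $\sqrt\lambda$. This is Proposition~\ref{prop:support}. It applies directly to truncations of $\|f\|_E$, and one integration over the level gives the Orlicz norm.

We have not found this stopping argument in the literature, but its ingredients have precedents. The biases are a discrete form of F\"ollmer's drift, which Lehec \cite{Leh13} used to prove the Gaussian logarithmic Sobolev inequality. Martingale proofs of Gaussian isoperimetry appear in \cite{CHL97,BM00}. Stopped drifts were applied to Talagrand's convolution conjecture by Eldan and Lee \cite{EL18} and by Shaposhnikov \cite{Sha26}. The last paper is the closest in technique: it uses the same biases, stopped when the conditional density crosses a level, and a summation by parts along edges.

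The remaining steps are short versions of known arguments. Passing from a bound at each level to a Sobolev inequality by truncation is classical; see \cite[Section~5]{Tal93} and \cite{BCLS95}. Lemma~\ref{lem:pointwise} is a variant of \cite[Lemma~6]{CE23}, proved here with a norming functional, as is customary in concentration of measure \cite{BLM13}. Proposition~\ref{prop:poincare} is the $L_1$ inequality of \cite{IVV20}. We derive it from a form of the random subset identity that Areshidze used for spaces with Rademacher type (\cite{Are26a} and \cite[Lemma~2.2]{Are26b}). With this identity, all that is needed from the Maurey--Pisier principle \cite[Proposition~3.2]{Pis86} is the elementary idea of splitting a sum into blocks.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with the estimate which produces the logarithm.

\begin{proposition}\label{prop:support}
If $\lambda>0$ and $g:\Cn\to[0,\infty)$ satisfies $\sigma_n\{g>0\}\leq\frac14e^{-\lambda}$, then
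\[
\sqrt\lambda\;\E g\leq4\,\E\,\M g.
\]
\end{proposition}

\begin{proof}
We may assume that $\E g=1$, so that $\nu=g\sigma_n$ is a probability measure. Let
\[
u_i=\E_\nu[x_i\mid x_1,\ldots,x_{i-1}],\qquad V_i=u_1^2+\cdots+u_i^2,\qquad V_0=0,
\]
where $u_i=0$ if the conditioning event is $\nu$-null. Given the preceding coordinates, the value $x_i$ has $\nu$-probability $(1+u_ix_i)/2$. Therefore $g=\prod_i(1+u_ix_i)$ and
\[
g^2e^{-V_n}=\prod_{i=1}^n(1+u_ix_i)^2e^{-u_i^2}.
\]
The $i$-th factor depends only on $x_1,\ldots,x_i$, and its uniform average over $x_i$ is $(1+u_i^2)e^{-u_i^2}\leq1$. Averaging over $x_n,\ldots,x_1$ in turn gives $\E[g^2e^{-V_n}]\leq1$. By Cauchy--Schwarz,
\begin{equation}\label{eq:bias}
\nu\{V_n\leq\lambda\}^2\leq\sigma_n\{g>0\}\,\E\big[g^2\one_{\{V_n\leq\lambda\}}\big]\leq\sigma_n\{g>0\}\,e^\lambda\leq\frac14.
\end{equation}

Now stop the biases when the sum of their squares reaches $\lambda$, that is, put
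\[
w_i=\operatorname{sign}(u_i)\big(\min\{V_i,\lambda\}-\min\{V_{i-1},\lambda\}\big)^{1/2}.
\]
Then $w_i$ depends only on $x_1,\ldots,x_{i-1}$, and $\sum_iw_i^2=\min\{V_n,\lambda\}$. Also $|w_i|\leq|u_i|$, so $w_i^2\leq w_iu_i$. Hence, by \eqref{eq:bias} and the definition of $u_i$,
\begin{equation}\label{eq:pairing}
\frac\lambda2\leq\lambda\,\nu\{V_n>\lambda\}\leq\sum_{i=1}^n\E_\nu[w_i^2]\leq\sum_{i=1}^n\E_\nu[w_iu_i]=\sum_{i=1}^n\E[w_ix_ig].
\end{equation}
The flip $x\mapsto x^{(i)}$ preserves $\sigma_n$ and $w_i$, and reverses the signs of $x_i$ and $\partial_ig$. Thus
\[
\E[w_ix_ig]=\E[w_ix_i\partial_ig]\leq\E|w_i\partial_ig|=2\,\E\big[|w_i|(\partial_ig)_+\big].
\]
By Cauchy--Schwarz, $\sum_i|w_i|(\partial_ig)_+\leq\sqrt\lambda\,\M g$ at every point. So the right-hand side of \eqref{eq:pairing} is at most $2\sqrt\lambda\,\E\,\M g$, as required.
\end{proof}

The proposition will be applied to the following truncations of the norm.

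\begin{lemma}\label{lem:pointwise}
Let $E$ be a Banach space, $f:\Cn\to E$ and $h=\|f\|_E$. For $s>0$, put $g_s=1-s/\max\{h,s\}$. Then $\M g_s=0$ on $\{h\leq s\}$, and $\M g_s\leq2\,\G f/h$ on $\{h>s\}$.
\end{lemma}

\begin{proof}
If $h(x)\leq s$, then $g_s$ attains its minimum at $x$, so $\M g_s(x)=0$. Let $h(x)>s$, and choose a real-linear functional $\xi:E\to\R$ of norm one with $\xi(f(x))=h(x)$. If $\partial_ig_s(x)>0$, then $b=\max\{h(x^{(i)}),s\}$ is smaller than $h(x)$. Since $b\geq s$ and $b\geq\xi(f(x^{(i)}))$, we get
\[
h(x)\,\partial_ig_s(x)=\frac sb\cdot\frac{h(x)-b}2\leq\frac{h(x)-b}2\leq\xi\big(\partial_if(x)\big).
\]
Square, sum over these $i$, and use \eqref{eq:khintchine}:
\[
h(x)\,\M g_s(x)\leq\Big(\sum_{i=1}^n\xi\big(\partial_if(x)\big)^2\Big)^{1/2}
\leq2\,\E_\delta\Big|\xi\Big(\sum_{i=1}^n\delta_i\partial_if(x)\Big)\Big|\leq2\,\G f(x).\qedhere
\]
\end{proof}

Cotype enters only in the next statement.

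\begin{proposition}\label{prop:poincare}
If $E$ satisfies \eqref{eq:cotype}, then $\E\|f-\E f\|_E\leq2qC\,\E\,\G f$ for every $f:\Cn\to E$.
\end{proposition}

\begin{proof}
Let $U_1,\ldots,U_n$ be uniform on $(0,1]$, independent of each other and of all signs, and let $B_t=\{i:U_i\leq t\}$. For a set $B$ of indices, let $x\delta_B$ be the point obtained from $x$ by multiplying $x_i$ by $\delta_i$ for each $i\in B$. We claim that
\begin{equation}\label{eq:identity}
f(x)-\E f=\int_0^1\E_{U,\delta}\Big[\sum_{i\in B_t}\delta_i\,\partial_if(x\delta_{B_t})\Big]\frac{\mathrm dt}t.
\end{equation}
By linearity it suffices to check this for $f(x)=\prod_{i\in S}x_i$. Both sides vanish if $S=\varnothing$. Otherwise, the sum in brackets equals
\[
f(x)\Big(\sum_{i\in S\cap B_t}\delta_i\Big)\prod_{j\in S\cap B_t}\delta_j .
\]
Its average over $\delta$ is $f(x)$ if $|S\cap B_t|=1$, and zero otherwise. This event has probability $|S|\,t(1-t)^{|S|-1}$, whose integral against $\mathrm dt/t$ is $1$. This proves \eqref{eq:identity}. For fixed $B$ and $\delta$, the map $x\mapsto x\delta_B$ preserves $\sigma_n$, so taking norms and averaging over $x$ gives
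\begin{equation}\label{eq:sparse}
\E\|f-\E f\|_E\leq\E\int_0^1\E_{U,\delta}\Big\|\sum_{i\in B_t}\delta_i\partial_if\Big\|_E\frac{\mathrm dt}t.
\end{equation}

Fix $x$ and $t$, let $m=\lfloor1/t\rfloor\geq1/(2t)$, and split $\sum_{i=1}^n\delta_i\partial_if(x)$ into the blocks
\[
Z_j=\sum_{i:\ (j-1)t<U_i\leq jt}\delta_i\partial_if(x),\qquad j=1,\ldots,m+1.
\]
The sum in \eqref{eq:sparse} is $Z_1$. The vectors $Z_1,\ldots,Z_m$ have the same law, and $\sum_{j=1}^{m+1}\varepsilon_jZ_j$ has the law of $\sum_{i=1}^n\delta_i\partial_if(x)$. By H\"older's inequality and \eqref{eq:cotype},
\[
\E_{U,\delta}\|Z_1\|_E\leq\E_{U,\delta}\Big(\frac1m\sum_{j=1}^m\|Z_j\|_E^q\Big)^{1/q}
\leq\frac C{m^{1/q}}\,\E_{U,\delta,\varepsilon}\Big\|\sum_{j=1}^{m+1}\varepsilon_jZ_j\Big\|_E\leq2Ct^{1/q}\,\G f(x).
\]
Insert this in \eqref{eq:sparse} and use $\int_0^1t^{1/q-1}\diff t=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
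We show that every function $f$ from $\Cn$ to any Banach space $E$ satisfies
\begin{equation}\label{eq:general}
\|f\|_{L_p(\log L)^{p/2}(E)}\leq\kappa_p\max\big\{4\,\E\|f\|_E,\ \|\G f\|_{L_p}\big\},
\end{equation}
where $\kappa_p$ depends only on $p$. Applied to $f-\E f$ and combined with Proposition~\ref{prop:poincare}, this gives \eqref{eq:main} with $\mathsf K_p(E)=\kappa_p\max\{8qC,1\}$, because
\[
\E\,\G f\leq\|\G f\|_{L_p}\leq\Big(\E_\delta\Big\|\sum_{i=1}^n\delta_i\partial_if\Big\|_{L_p(E)}^p\Big)^{1/p}.
\]

Put $h=\|f\|_E$. By homogeneity, assume that the maximum in \eqref{eq:general} equals $1$. For $s>1$, the function $g_s$ of Lemma~\ref{lem:pointwise} is at least $\frac12$ on $\{h\geq2s\}$. It vanishes outside $\{h>s\}$, a set of measure at most $1/(4s)$ by Markov's inequality. Proposition~\ref{prop:support} with $\lambda=\log s$ and Lemma~\ref{lem:pointwise} therefore give
\[
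\sqrt{\log s}\;\sigma_n\{h\geq2s\}\leq8\,\E\,\M g_s\leq16\int_{\{h>s\}}\frac{\G f}h\diff\sigma_n.
\]
Multiply by $(s\sqrt{\log s})^{p-1}$ and integrate over $s>1$. At a given point of the cube, only $s\in(1,h)$ contributes on the right. This interval has length less than $h$, and on it the multiplier is at most $\psi(h)^{1-1/p}$. With $A=\E\psi(h)<\infty$, H\"older's inequality yields
\begin{equation}\label{eq:integrated}
\E\int_1^\infty\one_{\{2s\leq h\}}\,s^{p-1}\log^{p/2}s\diff s\leq16\,\E\big[\G f\cdot\psi(h)^{1-1/p}\big]\leq16A^{1-1/p}.
\end{equation}
Where $h\geq16$, we have $\log(e+h^p)\leq2p\log h\leq4p\log(h/4)$. There the range $h/4\leq s\leq h/2$ alone contributes at least $(h/4)^p\log^{p/2}(h/4)\geq(8\sqrt p)^{-p}\psi(h)$ to the inner integral in \eqref{eq:integrated}. Consequently
\[
A\leq\psi(16)+16(8\sqrt p)^pA^{1-1/p}.
\]
Let $\kappa_p=\psi(16)+16(8\sqrt p)^p\geq1$. Then $A^{1/p}\leq\kappa_p$: this is clear if $A\leq1$, and otherwise follows on dividing by $A^{1-1/p}$. Finally, $\E\psi(h/\kappa_p)\leq\kappa_p^{-p}A\leq1$, which is \eqref{eq:general}.
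\end{proof}

\section{Further remarks}

\subsection{Talagrand's inequalities}
Since no scalar case was assumed, Section~\ref{sec:proof} also proves Talagrand's $L_p$ logarithmic Sobolev inequality, including the endpoint $p=1$. His isoperimetric inequality is a by-product. Indeed, for any $g\geq0$ and $\lambda>0$, the proof of Proposition~\ref{prop:support} gives
\[
\sqrt\lambda\,\big(1-\sqrt{ae^\lambda}\big)\,\E g\leq2\,\E\,\M g,\qquad\text{where }a=\sigma_n\{g>0\}.
\]
If $D\subseteq\Cn$ has measure $a\in(0,\frac12]$, then the choice $g=\one_D$ and $\lambda=\frac12\log(1/a)$ yields $\E\,\M\one_D\geq\frac1{20}\,a\sqrt{\log(1/a)}$.

\subsection{Arbitrary Banach spaces}
Without any assumption on $E$, the quantity $\E_\delta\|\sum_{i\in B}\delta_i\partial_if\|_E$ is at most $\G f$ by convexity, and it vanishes for $B=\varnothing$. The set $B_t$ is nonempty with probability at most $\min\{1,nt\}$. Thus \eqref{eq:sparse} gives Pisier's inequality \cite{Pis86} in the form $\E\|f-\E f\|_E\leq(1+\log n)\,\E\,\G f$, and \eqref{eq:general} becomes
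\[
\|f-\E f\|_{L_p(\log L)^{p/2}(E)}\leq\kappa_p\max\big\{4(1+\log n)\|\G f\|_{L_1},\ \|\G f\|_{L_p}\big\}.
\]
This recovers \cite[Corollary~2]{CE23}, except that the factor in front of the logarithm now depends on $p$. We have not tried to optimize the constants.

\end{document}
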